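\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ee}{\varepsilon}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fF}{\mathfrak{F}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fW}{\mathfrak{W}}
\newcommand{\vv}{\mathsf{v}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Ranks of trees and $\xi$-Schur Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

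\begin{abstract}
Causey and Navoyan attached to each operator $A$ an ordinal $\vv(A)$ which measures how close $A$ is to being completely continuous. They proved that the ranks of operators are exactly the ordinals $1\leqslant\xi\leqslant\omega_1$, and that the ranks of identity operators are exactly the ordinals $\omega^\gamma$, $\gamma\leqslant\omega_1$. We give a short, self-contained proof of this theorem, for real and complex scalars. One averaging lemma for ranked trees yields both the restriction on the values and the upper estimates for the examples. We also recover the ideal properties of the $\xi$-completely continuous operators.
\end{abstract}

\maketitle

\section{Introduction}

Many operator ideals can be graded by countable ordinals (see, for instance, \cite{ADST}, \cite{BCFW}). For the completely continuous operators, this was done by Causey and Navoyan \cite{CN}, using the hierarchy of $\xi$-weakly null sequences of Argyros, Mercourakis, and Tsarpalias \cite{AMT}. An operator belongs to the class $\fV_\xi$ of \emph{$\xi$-completely continuous} operators if it takes $\xi$-weakly null sequences to norm null sequences. The rank $\vv(A)$ is the first countable $\xi$ with $A\notin\fV_\xi$, or $\omega_1$ if there is none. The rank $\vv(X)$ of a Banach space is that of its identity, and $X$ is \emph{$\xi$-Schur} if $I_X\in\fV_\xi$. The purpose of this work is to give a simpler proof of the following result, which is \cite[Theorem 1.2]{CN}.

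\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item The values of $\vv$ on operators are precisely the ordinals $1\leqslant\xi\leqslant\omega_1$.
\item The values of $\vv$ on Banach spaces are precisely the ordinals $\omega^\gamma$, $0\leqslant\gamma\leqslant\omega_1$.
\end{enumerate}
\end{theorem}

As in \cite{CN}, the restriction in (ii) comes from an estimate for compositions.

\begin{theorem}\label{comp}
Let $\xi,\zeta<\omega_1$. If $B:X\to Y$ lies in $\fV_\zeta$ and $A:Y\to Z$ lies in $\fV_\xi$, then $AB\in\fV_{\xi+\zeta}$.
\end{theorem}

In \cite{CN}, Theorem \ref{comp} rests on a theory of probability blocks and their convolutions, together with convex unconditionality, the infinite Ramsey theorem, and Gasparis' dichotomy. The subsequent paper \cite{C} builds on the same theory. The spaces in \cite{CN} are transfinite versions of those of Argyros and Beanland \cite{AB}, and their analysis requires a transfinite James blocking argument.

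None of these tools is used here. Instead of fixing a system of averages in advance, we choose the averages after the sequence has been given. Lemma \ref{average} produces a probability measure on a Schreier set of order $\xi$ such that a branch of a given tree can collect a fixed share of its mass only by dropping $\omega^\xi$ in rank. This statement passes directly through a transfinite induction. Blocking a sequence with such measures divides the ranks of its trees by $\omega^\xi$, which gives Theorem \ref{comp}. The same lemma determines the ranks of the examples. Beyond ordinal arithmetic and a free ultrafilter, the proof of Theorem \ref{main} needs only textbook functional analysis.

Several ingredients have earlier sources. Our measures are repeated averages in the spirit of \cite{AMT}, with adaptively chosen lengths. Corollary \ref{ptak} is a known ordinal form of Pt\'ak's lemma \cite{Ptak} (see \cite{AMT}, \cite{OTW}). Related interactions between averaging and ordinal indices appear in \cite{Sch} and \cite{LPR}. Lemma \ref{ranks} is standard for the Cantor--Bendixson index \cite{AA}, \cite{LT1}. Lemma \ref{thin} is a form of the dichotomies in \cite{AMT}, \cite{Judd}, \cite{Ga}, and we prove it by the usual ultrafilter method of Ramsey theory. The spaces we use are mixed Tsirelson spaces, introduced in \cite{AD}, whose $\ell_1$ spreading models were studied in \cite{LT2}. Examples of $\xi$-Schur spaces of each rank, including Tsirelson spaces, are also discussed in \cite[Section 5]{BC}. Our operators are variants of the inclusions of Schreier-type spaces into $c_0$ used in \cite{CN}. The contribution of this note is the route through Lemmas \ref{average} and \ref{block}.

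In the last section we deduce \cite[Theorem 1.1]{CN}, which concerns the ideal properties of $\fV_\xi$. The results of \cite{CN} on probability blocks and on descriptive complexity are neither used nor reproved.

\section{Trees and Schreier families}

For finite $E,F\subset\nn=\{1,2,\ldots\}$, the notation $E<F$ means that each member of $E$ is less than each member of $F$. We read $m<E$ and $m\leqslant E$ similarly. We put $\max\varnothing=0$, $E|m=E\cap[1,m]$, and $E^-=E\setminus\{\max E\}$. If $N=\{n_1<n_2<\ldots\}$, then $N(E)=\{n_i:i\in E\}$. When $N$ is infinite, any set of the form $\{k_i:i\in E\}$ with $k_i\geqslant n_i$ and $k_i$ increasing is called a \emph{spread} of $N(E)$; that is, a spread of a finite set is obtained by moving its members to the right.

A \emph{tree} is a family of finite subsets of $\nn$ which contains $\varnothing$ and is closed under taking initial segments. It is \emph{hereditary} if it is closed under taking subsets, and \emph{spreading} if it is closed under taking spreads. For trees $\cF,\cG$, define the tree
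\[
\cF[\cG]=\{\varnothing\}\cup\Bigl\{\bigcup_{i=1}^dE_i:\ \varnothing\neq E_i\in\cG,\ E_1<\ldots<E_d,\ \{\min E_i:i\leqslant d\}\in\cF\Bigr\}.
\]
The Schreier families \cite{AA} are given by $\cS_0=\{E:|E|\leqslant1\}$, $\cS_1=\{E:|E|\leqslant E\}$, and $\cS_{\xi+1}=\cS_1[\cS_\xi]$. For a countable limit ordinal $\xi$, one fixes $\xi_n\uparrow\xi$ and sets
\[
\cS_\xi=\{E:\ n\leqslant E\in\cS_{\xi_n+1}\text{ for some }n\}.
\]
Any choice of the sequences $(\xi_n)$ will do. By induction, each $\cS_\xi$ is hereditary, spreading, and contains $\cS_0$.

A \emph{ranking} of a tree $\cG$ is an ordinal-valued function $r$ on $\cG$ such that $r(E)<r(E^-)$ for all nonempty $E\in\cG$. The \emph{rank} $\rk\cG$ is the least possible value of $r(\varnothing)$, and is $\infty$ if no ranking exists. A tree without an infinite branch has countable rank, as shown by the recursively defined ranking $r(E)=\sup\{r(F)+1:\varnothing\neq F\in\cG,\ F^-=E\}$. If $N$ is infinite and $N(E)\in\cG$ for all $E\in\cF$, then $\rk\cF\leqslant\rk\cG$, since $E\mapsto r(N(E))$ ranks $\cF$ whenever $r$ ranks $\cG$.

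\begin{lemma}\label{ranks}
Let $\cF,\cG$ be trees of ordinal rank, and let $\xi<\omega_1$. Then
\begin{enumerate}[(i)]
\item $\rk(\cF\cup\cG)\leqslant\max\{\rk\cF,\rk\cG\}$,
\item $\rk\cF[\cG]\leqslant\rk\cG\cdot\rk\cF$,
\item $\rk\cS_\xi\leqslant\omega^\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $r,s$ be rankings of $\cF,\cG$ which attain the ranks.

$(i)$ Assign to $E$ the largest of those values $r(E),s(E)$ which are defined.

$(ii)$ Let $\alpha=s(\varnothing)$. Give $\varnothing$ the value $\alpha\cdot r(\varnothing)$, and give a decomposition $E=E_1\cup\ldots\cup E_d$ as in the definition of $\cF[\cG]$ the value
\[
\alpha\cdot r(\{\min E_i:i\leqslant d\})+s(E_d).
\]
Deleting $\max E$ increases this value. Indeed, if $|E_d|>1$, the first term is unchanged and the second increases. If $|E_d|=1$, the first term increases by at least $\alpha>s(E_d)$. We therefore obtain a ranking by assigning to $E$ the largest value among its finitely many decompositions.

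$(iii)$ Clearly $\rk\cS_0=1$, and $\cS_1$ is ranked by $\varnothing\mapsto\omega$, $E\mapsto\min E-|E|$. The successor step now follows from $(ii)$. If $\xi$ is a limit, $(i)$ and the inductive hypothesis give a ranking $r_k$ of $\bigcup_{n\leqslant k}\cS_{\xi_n+1}$ with values below $\omega^\xi$. Then $\varnothing\mapsto\omega^\xi$, $E\mapsto r_{\min E}(E)$ ranks $\cS_\xi$.
\end{proof}

\section{Convex combinations adapted to a ranking}

By a \emph{probability} we mean a finitely supported probability measure on $\nn$. Recall that each ordinal can be written uniquely as $\alpha=\omega^\xi q+\rho$ with $\rho<\omega^\xi$, and that in this case
\begin{equation}\label{div}
\alpha+\omega^\xi=\omega^\xi(q+1).
\end{equation}

\begin{lemma}\label{average}
Fix finitely many pairs $(\cG,r)$, each consisting of a tree and a ranking of it. For every $\xi<\omega_1$, integer $m\geqslant0$, and $\delta>0$, there is a probability $\PP$ with $m<\supp\PP\in\cS_\xi$ such that, for each of the pairs and each $G\in\cG$,
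\[
\PP(G)\geqslant\delta\quad\Longrightarrow\quad r(G)+\omega^\xi\leqslant r(G|m).
\]
\end{lemma}

\begin{proof}
We induct on $\xi$, for all $m$ and $\delta$ at once. For $\xi=0$, take the point mass at $m+1$. If it charges $G$, then $G|m$ is a proper initial segment of $G$, so $r(G)+1\leqslant r(G|m)$.

Let $\xi>0$. Only finitely many ordinals occur as $r(G|m)$, so we may fix $\lambda<\omega^\xi$ which exceeds all their remainders upon division by $\omega^\xi$. It suffices to arrange that
\begin{equation}\label{enough}
\PP(G)\geqslant\delta\quad\Longrightarrow\quad r(G)+\lambda\leqslant r(G|m).
\end{equation}
Indeed, write $r(G|m)=\omega^\xi q+\rho$ with $\rho<\lambda$. The inequality in \eqref{enough} forces $r(G)<\omega^\xi q$, and then $r(G)+\omega^\xi\leqslant\omega^\xi q$ by \eqref{div}.

If $\xi$ is a limit, choose $n>m$ with $\lambda\leqslant\omega^{\xi_n+1}$, and let $\PP$ be given by the inductive hypothesis for $\xi_n+1$, $n$, and $\delta$. Its support lies in $\cS_\xi$, and \eqref{enough} holds because $r(G|n)\leqslant r(G|m)$.

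If $\xi=\eta+1$, choose $k\in\nn$ with $\lambda\leqslant\omega^\eta k$, and $n>m$ with $n\delta\geqslant2k$. Put $m_0=n$. For $j=1,\ldots,n$, let $\PP_j$ be given by the inductive hypothesis for $\eta$, $m_{j-1}$, and $\delta/2$, and put $m_j=\max\supp\PP_j$. Then $\PP=\frac1n\sum_{j=1}^n\PP_j$ satisfies $m<\supp\PP\in\cS_\xi$. Suppose $\PP(G)\geqslant\delta$. Then at least $n\delta/2\geqslant k$ indices $j$ satisfy $\PP_j(G|m_j)=\PP_j(G)\geqslant\delta/2$, and for each of them
\[
r(G|m_j)+\omega^\eta\leqslant r(G|m_{j-1}).
\]
For the other indices, we still have $r(G|m_j)\leqslant r(G|m_{j-1})$. Combining these inequalities gives $r(G)+\omega^\eta k\leqslant r(G|m)$, and \eqref{enough} follows.
\end{proof}

\begin{corollary}\label{ptak}
If $\rk\cG<\omega^\xi$ and $\delta>0$, there is a probability $\PP$ with $\supp\PP\in\cS_\xi$ and $\PP(G)<\delta$ for all $G\in\cG$. Consequently, $\rk\cS_\xi=\omega^\xi$.
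\end{corollary}

\begin{proof}
Apply Lemma \ref{average} with $m=0$ and a ranking such that $r(\varnothing)<\omega^\xi$. The conclusion fails for $\cG=\cS_\xi$ and $\delta=1$, as $G=\supp\PP$ shows. Hence $\rk\cS_\xi\geqslant\omega^\xi$, and Lemma \ref{ranks} gives equality.
\end{proof}

\section{Quantified weak convergence and compositions}

For a sequence $x=(x_n)$ in a real or complex Banach space $X$, $\ee>0$, and $l\in\nn$, consider the hereditary trees
\begin{align*}
\fF_\ee(x)&=\{E\text{ finite}:\text{ some }x^*\in B_{X^*}\text{ has }|x^*(x_n)|\geqslant\ee\text{ for all }n\in E\},\\
\fF_{\ee,l}(x)&=\{E\in\fF_\ee(x):l\leqslant E\}.
\end{align*}
The first is denoted by $\fF^a_\ee$ in \cite{CN}, and the first notion below is the one used there.

\begin{definition}
Let $\xi<\omega_1$. The sequence $x$ is \emph{$\xi$-weakly null} if no subsequence $z$ of $x$ satisfies $\cS_\xi\subset\fF_\ee(z)$ for any $\ee>0$. It is \emph{$\xi$-thin} if for every $\ee>0$ there is $l$ with $\rk\fF_{\ee,l}(x)<\omega^\xi$. The term \emph{$\omega_1$-weakly null} means weakly null.
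\end{definition}

Both properties are preserved by passing to subsequences, multiplying by scalars, and applying operators. The $0$-weakly null sequences are the norm null ones. By weak$^*$-compactness of $B_{X^*}$, $x$ is weakly null if and only if none of the trees $\fF_\ee(x)$ has an infinite branch. Since these trees are hereditary, it follows that $\xi$-weakly null sequences are weakly null. It also follows, by considering $\sup_k\rk\fF_{1/k}(x)$, that each weakly null sequence is $\xi$-thin for some countable $\xi$.

\begin{lemma}\label{thin}
Let $\xi<\omega_1$. Every $\xi$-thin sequence is $\xi$-weakly null, and every $\xi$-weakly null sequence has a $\xi$-thin subsequence.
\end{lemma}

\begin{proof}
Suppose $x$ is not $\xi$-weakly null, so that for some $\ee>0$ and infinite $N$ we have $N(E)\in\fF_\ee(x)$ for all $E\in\cS_\xi$. Since $\cS_\xi$ is spreading, this persists when the first $l$ members of $N$ are deleted. Thus $\rk\fF_{\ee,l}(x)\geqslant\rk\cS_\xi=\omega^\xi$ for every $l$, and $x$ is not $\xi$-thin.

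Now let $x$ be $\xi$-weakly null. Fix a free ultrafilter on $\nn$, and say that a statement holds for \emph{most} $n$ if it holds on a member of the ultrafilter. The tree $\cG_k=\fF_{1/k}(x)$ has no infinite branch, so we may define $\rho_k$ recursively as follows. For $E\notin\cG_k$, let $\rho_k(E)=-1$, regarded as smaller than every ordinal. For $E\in\cG_k$, let $\rho_k(E)$ be the least ordinal $\alpha$ such that $\rho_k(E\cup\{n\})<\alpha$ for most $n$. Then, for $E\in\cG_k$,
\begin{enumerate}[(a)]
\item $\rho_k(E\cup\{n\})<\rho_k(E)$ for most $n$;
\item for each ordinal $\beta<\rho_k(E)$, $\rho_k(E\cup\{n\})\geqslant\beta$ for most $n$.
\end{enumerate}

We claim that $\rho_k(\varnothing)<\omega^\xi$ for every $k$. Otherwise, take a ranking $s$ of $\cS_\xi$ with $s(\varnothing)\leqslant\rho_k(\varnothing)$. We choose $N=\{n_1<n_2<\ldots\}$ recursively so that $\rho_k(N(E))\geqslant s(E)$ for all $E\in\cS_\xi$. At step $i$ there are only finitely many $E\in\cS_\xi$ with $\max E=i$. Each of them has $\rho_k(N(E^-))\geqslant s(E^-)>s(E)$, so by (b) most choices of $n_i$ work. But then $N(E)\in\cG_k$ for all $E\in\cS_\xi$, contrary to our hypothesis on $x$.

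Finally, use (a) to choose $N=\{n_1<n_2<\ldots\}$ so that $\rho_k(E\cup\{n_i\})<\rho_k(E)$ whenever $k\leqslant i$, $E\in\cG_k$, and $E\subset\{n_1,\ldots,n_{i-1}\}$. Again each step involves finitely many conditions. Then $E\mapsto\rho_k(N(E))$ ranks $\fF_{1/k,k}((x_{n_i})_i)$, so $(x_{n_i})_i$ is $\xi$-thin by the claim.
\end{proof}

It follows that, for countable $\xi$, an operator lies in $\fV_\xi$ if and only if it takes $\xi$-thin sequences to norm null sequences. Hence the classes $\fV_\xi$ decrease as $\xi$ increases, $\fV_0$ contains every operator, and $\bigcap_{\xi<\omega_1}\fV_\xi$ is the class $\fV_{\omega_1}$ of completely continuous operators. In particular, $1\leqslant\vv(A)\leqslant\omega_1$, and for countable $\xi$ we have $A\in\fV_\xi$ exactly when $\xi<\vv(A)$.

\begin{lemma}\label{block}
Let $\xi,\zeta<\omega_1$, and let $x=(x_n)\subset B_X$ be $(\xi+\zeta)$-thin. There are probabilities $\PP_1,\PP_2,\ldots$ with successive supports, each in $\cS_\xi$, such that for any unimodular scalars $\sigma_n$ the vectors
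\[
y_j=\sum_n\PP_j(n)\sigma_nx_n
\]
form a $\zeta$-thin sequence $y$. When $\xi=0$, the sequence $y$ is $\zeta$-thin for arbitrary probabilities with successive supports.
\end{lemma}

\begin{proof}
For each $k$, fix $l_k\geqslant k$ and a ranking $r_k$ of $\cG_k=\fF_{1/k,l_k}(x)$ with $r_k(\varnothing)<\omega^{\xi+\zeta}$. Put $m_0=0$. By Lemma \ref{average}, we may recursively choose $\PP_j$ and $m_j=\max\supp\PP_j$ so that $m_{j-1}<\supp\PP_j\in\cS_\xi$ and
\begin{equation}\label{drop}
k\leqslant j,\quad G\in\cG_k,\quad\PP_j(G)\geqslant1/j\quad\Longrightarrow\quad r_k(G)+\omega^\xi\leqslant r_k(G|m_{j-1}).
\end{equation}
When $\xi=0$, any probabilities with successive supports satisfy \eqref{drop}. The rest of the proof does not use the condition $\supp\PP_j\in\cS_\xi$.

Fix $k$. We show that $\rk\fF_{2/k,l_k}(y)<\omega^\zeta$. Call $G\in\cG_k$ a \emph{witness} for $F\in\fF_{2/k,l_k}(y)$ if $\max G\leqslant m_{\max F}$ and $\PP_j(G)\geqslant1/k$ for all $j\in F$. Every $F$ has a witness. To see this, take $x^*\in B_{X^*}$ with $|x^*(y_j)|\geqslant2/k$ for all $j\in F$, and let
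\[
G=\Bigl\{n\in\bigcup_{j\in F}\supp\PP_j:\ |x^*(x_n)|\geqslant1/k\Bigr\}.
\]
Then $G\in\cG_k$, since $l_k\leqslant j\leqslant\supp\PP_j$ for $j\in F$, and $2/k\leqslant|x^*(y_j)|\leqslant\PP_j(G)+1/k$ for $j\in F$. Let $h(F)$ be the maximum of $r_k$ over the finitely many witnesses for $F$.

Suppose $F\neq\varnothing$, let $j=\max F\geqslant k$, and let $G$ be a witness with $r_k(G)=h(F)$. The set $G|m_{\max F^-}$ is a witness for $F^-$ and an initial segment of $G|m_{j-1}$. So \eqref{drop} gives
\[
h(F)+\omega^\xi\leqslant r_k(G|m_{j-1})\leqslant h(F^-).
\]
Let $q(F)$ be the quotient of $h(F)$ upon division by $\omega^\xi$. By \eqref{div}, $q(F)<q(F^-)$, so $q$ is a ranking of $\fF_{2/k,l_k}(y)$. Since $h(\varnothing)=r_k(\varnothing)<\omega^\xi\omega^\zeta$, we have $q(\varnothing)<\omega^\zeta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
Let $(x_n)$ be $(\xi+\zeta)$-thin. It is weakly null, so after scaling we may assume it lies in $B_X$. It is enough to show that $(Bx_n)$ is $\xi$-weakly null, since then $ABx_n\to0$.

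If it is not, we may pass to a subsequence and assume $\cS_\xi\subset\fF_\ee((Bx_n))$ for some $\ee>0$. Let $\PP_j$ be as in Lemma \ref{block}. Since $\supp\PP_j\in\cS_\xi$, there are $y_j^*\in B_{Y^*}$ and unimodular $\sigma_n$ such that $\sigma_ny_j^*(Bx_n)\geqslant\ee$ for all $n\in\supp\PP_j$. The corresponding sequence $(y_j)$ is $\zeta$-thin, while $\|By_j\|\geqslant y_j^*(By_j)\geqslant\ee$ for all $j$. This contradicts $B\in\fV_\zeta$.
\end{proof}

\begin{corollary}\label{power}
The rank of every Banach space is of the form $\omega^\gamma$ with $\gamma\leqslant\omega_1$.
\end{corollary}

\begin{proof}
Since $\omega_1=\omega^{\omega_1}$, we may assume $\vv(X)$ is countable. Choose $\gamma$ with $\omega^\gamma\leqslant\vv(X)<\omega^{\gamma+1}$. If $\omega^\gamma<\vv(X)$, then Theorem \ref{comp} gives $I_X=I_X^n\in\fV_{\omega^\gamma n}$ for every $n$. Thus $\vv(X)\geqslant\omega^{\gamma+1}$, a contradiction.
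\end{proof}

\section{A construction of operators and spaces}

Fix $0<\xi<\omega_1$ and ordinals $\eta_1\leqslant\eta_2\leqslant\ldots$, all below $\xi$, such that each ordinal below $\xi$ is at most some $\eta_n$. Let $(e_i)$ be the unit vectors of $c_{00}$. Put $K_0=\{0,e_1,e_2,\ldots\}$. Let $K_{p+1}$ consist of the members of $K_0$ and all vectors
\begin{equation}\label{op}
f=2^{-n}(f_1+\ldots+f_d),
\end{equation}
where $n\in\nn$, the $f_i$ are nonzero members of $K_p$ with successive supports, and $\{\min\supp f_i:i\leqslant d\}\in\cS_{\eta_n}$. These sets increase with $p$, and we let $K_\infty$ be their union. With the convention $\infty+1=\infty$, the description of $K_{p+1}$ is also valid for $p=\infty$. By induction, the members of $K_p$ take values in $[0,1]$. Since the Schreier families are hereditary and spreading, $K_p$ is also closed under restriction to subsets of $\nn$.

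For $p\in\{0,1,\ldots,\infty\}$, let $X_p$ be the completion of $c_{00}$ under
\[
\|x\|_p=\sup_{f\in K_p}\sum_if(i)|x(i)|.
\]
Then $(e_i)$ is a normalized, $1$-unconditional basis of $X_p$, and the formal identity $J_p:X_{p+1}\to X_p$ has norm one. Here $X_0=c_0$, $X_\infty$ is a mixed Tsirelson space, and $J_\infty$ is the identity of $X_\infty$.

\begin{proposition}\label{lower}
For every $p$, $\vv(J_p)\geqslant\xi$.
\end{proposition}

\begin{proof}
Fix $n$; it suffices to show that $J_p\in\fV_{\eta_n}$. Let $(x_j)$ be weakly null in $X_{p+1}$, and suppose $(J_px_j)$ is not norm null. We show that $(x_j)$ is not $\eta_n$-weakly null.

After scaling and passing to a subsequence, we may assume that $\|J_px_j\|_p>2$ and, by the gliding hump argument, that there are $z_j\in c_{00}$ with successive supports and $\|x_j-z_j\|_{p+1}<2^{-n-1}$. Then $\|z_j\|_p>1$, so there is $f_j\in K_p$ with $\supp f_j\subset\supp z_j$ and $\sum_if_j(i)|z_j(i)|>1$.

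Let $\varnothing\neq E\in\cS_{\eta_n}$. Since $\min\supp f_j\geqslant j$, the vector $2^{-n}\sum_{j\in E}f_j$ lies in $K_{p+1}$. Multiplying its coordinates by suitable unimodular scalars gives $x^*\in B_{X_{p+1}^*}$ with $x^*(z_j)>2^{-n}$, and hence $|x^*(x_j)|>2^{-n-1}$, for all $j\in E$. Thus $\cS_{\eta_n}\subset\fF_{2^{-n-1}}((x_j))$.
\end{proof}

\begin{proposition}\label{upper}
The basis $(e_i)$ is $\xi$-weakly null in $X_1$. If $\xi=\omega^\gamma$ for some $\gamma$, it is also $\xi$-weakly null in $X_\infty$.
\end{proposition}

\begin{proof}
Let $\cL^p_k$ be the tree of all sets on which some $f\in K_p$ is at least $2^{-k}$. Then $\cL^p_0=\cL^0_k=\cS_0$ for all $p$ and $k$. We claim that for $k\geqslant1$,
\[
\cL^{p+1}_k\subset(\cS_{\eta_1}\cup\ldots\cup\cS_{\eta_k})[\cL^p_{k-1}].
\]
The right side contains $\cS_0$, which accounts for $f\in K_0$. If $f$ is as in \eqref{op} and $f\geqslant2^{-k}$ on $E\neq\varnothing$, then $n\leqslant k$ and $f_i\geqslant2^{-(k-1)}$ on $E\cap\supp f_i$. The minima of the nonempty sets $E\cap\supp f_i$ form a spread of a subset of $\{\min\supp f_i:i\leqslant d\}$, and so form a member of $\cS_{\eta_n}$. This proves the claim.

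Lemma \ref{ranks} now gives, by induction on $k$ in the second case,
\[
\rk\cL^1_k\leqslant\omega^{\eta_k}\qquad\text{and}\qquad\rk\cL^\infty_k\leqslant\omega^{\eta_1+\ldots+\eta_k}.
\]
The ordinals below $\omega^\gamma$ are closed under addition. So in either case of the proposition, with $p=1$ or $p=\infty$, we have $\rk\cL^p_k<\omega^\xi$ for all $k$.

Suppose that $\cS_\xi\subset\fF_\ee((e_{n_i})_i)$ in $X_p$ for some $\ee>0$ and $N=\{n_1<n_2<\ldots\}$. Fix $k$ with $2^{-k}<\ee/2$. The tree $\cG=\{G:N(G)\in\cL^p_k\}$ has rank below $\omega^\xi$. By Corollary \ref{ptak}, there is a probability $\PP$ with $\supp\PP\in\cS_\xi$ and $\PP(G)<\ee/2$ for all $G\in\cG$. For $f\in K_p$, the set $\{i:f(n_i)\geqslant2^{-k}\}$ lies in $\cG$, so
\[
\Bigl\|\sum_i\PP(i)e_{n_i}\Bigr\|_p=\sup_{f\in K_p}\sum_i\PP(i)f(n_i)\leqslant\ee/2+2^{-k}<\ee.
\]
On the other hand, $\supp\PP\in\fF_\ee((e_{n_i})_i)$ and $1$-unconditionality show that this norm is at least $\ee$, a contradiction.
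\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have seen that $1\leqslant\vv(A)\leqslant\omega_1$ for every operator, and Corollary \ref{power} gives the restriction in $(ii)$. By Schur's theorem, $\vv(\ell_1)=\omega_1=\omega^{\omega_1}$. Let $0<\xi<\omega_1$. Since $(e_i)$ is normalized in every $X_p$, Propositions \ref{lower} and \ref{upper} give $\vv(J_0)=\xi$ and, when $\xi=\omega^\gamma$, $\vv(X_\infty)=\vv(J_\infty)=\xi$.
\end{proof}

\section{A remark on the ideals $\fV_\xi$}

Let $\fK$ be the class of compact operators. For $\xi\leqslant\omega_1$, an operator $B:W\to X$ lies in $\fW_\xi$ if each bounded sequence in $W$ has a subsequence $(w_j)$ such that $(Bw_j-x)$ is $\xi$-weakly null for some $x\in X$. For classes $\mathfrak{I},\mathfrak{J}$ of operators, we use the following customary notation.
\begin{itemize}
\item $A\in\mathfrak{I}^{\mathrm{dual}}$ means that $A^*\in\mathfrak{I}$.
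\item $A\in\mathfrak{I}\circ\mathfrak{J}^{-1}$ means that $AB\in\mathfrak{I}$ for every $B\in\mathfrak{J}$ for which $AB$ is defined.
\item $A\in\mathfrak{J}^{-1}\circ\mathfrak{I}$ means that $CA\in\mathfrak{I}$ for every $C\in\mathfrak{J}$ for which $CA$ is defined.
\end{itemize}

\begin{lemma}\label{phi}
Let $\xi\leqslant\omega_1$. Every $\xi$-weakly null sequence in $X$ has a subsequence $(z_n)$ such that the operator $\Phi:\ell_1\to X$, $\Phi e_n=z_n$, lies in $\fW_\xi$.
\end{lemma}

\begin{proof}
Choose a $\zeta$-thin subsequence $(z_n)$, where $\zeta=\xi$ if $\xi<\omega_1$, and $\zeta$ is a suitable countable ordinal otherwise. We may assume $(z_n)\subset B_X$. By the gliding hump argument, any bounded sequence in $\ell_1$ has a subsequence $w_j=w+cb_j+u_j$, where $c\geqslant0$, $(b_j)$ is a normalized block sequence, and $\|u_j\|\to0$. By the last assertion of Lemma \ref{block}, $(\Phi b_j)$ is $\zeta$-thin. Adding a norm null sequence preserves $\zeta$-thinness, so $(\Phi w_j-\Phi w)$ is $\zeta$-thin, and hence $\xi$-weakly null.
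\end{proof}

\begin{theorem}[{\cite[Theorem 1.1]{CN}}]
Let $0\leqslant\xi\leqslant\omega_1$. The class $\fV_\xi$ is a closed, injective operator ideal, and
\[
\fV_\xi=\fK\circ\fW_\xi^{-1},\qquad\fV_\xi^{\mathrm{dual}}=(\fW_\xi^{\mathrm{dual}})^{-1}\circ\fK.
\]
For $\xi>0$, this ideal is not surjective, not symmetric, and not idempotent.
\end{theorem}

\begin{proof}
The $\xi$-weakly null sequences are weakly null, hence bounded, and operators preserve them. It follows at once that $\fV_\xi$ is a closed, injective ideal.

If $A\in\fV_\xi$ and $B\in\fW_\xi$, then $AB$ is compact by the definitions. If $A\notin\fV_\xi$, apply Lemma \ref{phi} to a $\xi$-weakly null sequence whose image under $A$ is bounded away from zero. We get $\Phi\in\fW_\xi$ such that $(A\Phi e_n)$ is weakly null and bounded away from zero, so $A\Phi$ is not compact. This proves the first identity.

Let $A:X\to Y$. If $A^*\in\fV_\xi$ and $C^*\in\fW_\xi$, then $(CA)^*$ is compact, and so is $CA$. If $A^*\notin\fV_\xi$, the preceding argument gives $\Phi:\ell_1\to Y^*$ in $\fW_\xi$ with $(\Phi e_n)$ weakly null and $A^*\Phi$ not compact. Then $Cy=((\Phi e_n)(y))_n$ defines $C:Y\to c_0$ with $C^*=\Phi$, and $CA$ is not compact. This proves the second identity.

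Let $\xi>0$. For the unit vector basis of $c_0$, the members of $\fF_\ee$ have at most $1/\ee$ elements, so this basis is $1$-thin. Hence neither $I_{c_0}$ nor $I_{\ell_\infty}$ lies in $\fV_\xi$, whereas every operator on $\ell_1$ does. Since $\ell_\infty=\ell_1^*$ and $c_0$ is a quotient of $\ell_1$, $\fV_\xi$ is neither symmetric nor surjective.

If $0<\xi<\omega_1$, Theorem \ref{main} provides an operator of rank $\xi+1$. It lies in $\fV_\xi$ but not in $\fV_{\xi+\xi}$, so by Theorem \ref{comp} it is not a product of two members of $\fV_\xi$. For $\xi=\omega_1$, we use the classical example, as in \cite{CN}. By Grothendieck's theorem \cite{Gr}, every completely continuous operator defined on $C[0,1]$ is weakly compact. Thus a product of two completely continuous operators is compact if its domain is $C[0,1]$. The inclusion $C[0,1]\to L_2[0,1]$ is completely continuous by dominated convergence, but it is not compact, so it is not such a product.
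\end{proof}

\begin{thebibliography}{99}

\bibitem{AA} D. Alspach, S. A. Argyros, \emph{Complexity of weakly null sequences}, Dissertationes Math. \textbf{321} (1992), 1--44.

\bibitem{ADST} G. Androulakis, P. Dodos, G. Sirotkin, V. G. Troitsky, \emph{Classes of strictly singular operators and their products}, Israel J. Math. \textbf{169} (2009), 221--250.

\bibitem{AB} S. A. Argyros, K. Beanland, \emph{On spaces admitting no $\ell_p$ or $c_0$ spreading model}, Positivity \textbf{17} (2013), 265--282.

\bibitem{AD} S. A. Argyros, I. Deliyanni, \emph{Examples of asymptotic $\ell_1$ Banach spaces}, Trans. Amer. Math. Soc. \textbf{349} (1997), 973--995.

\bibitem{AMT} S. A. Argyros, S. Mercourakis, A. Tsarpalias, \emph{Convex unconditionality and summability of weakly null sequences}, Israel J. Math. \textbf{107} (1998), 157--193.

\bibitem{BC} K. Beanland, R. M. Causey, \emph{A $\xi$-weak Grothendieck compactness principle}, arXiv:1905.12455.

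\bibitem{BCFW} K. Beanland, R. M. Causey, D. Freeman, B. Wallis, \emph{Classes of operators determined by ordinal indices}, J. Funct. Anal. \textbf{271} (2016), 1691--1746.

\bibitem{C} R. M. Causey, \emph{The $\xi,\zeta$-Dunford Pettis property}, Extracta Math. \textbf{34} (2019), 135--200.

\bibitem{CN} R. M. Causey, K. V. Navoyan, \emph{$\xi$-completely continuous operators and $\xi$-Schur Banach spaces}, arXiv:1803.09343.

\bibitem{Ga} I. Gasparis, \emph{A dichotomy theorem for subsets of the power set of the natural numbers}, Proc. Amer. Math. Soc. \textbf{129} (2001), 759--764.

\bibitem{Gr} A. Grothendieck, \emph{Sur les applications lin\'eaires faiblement compactes d'espaces du type $C(K)$}, Canad. J. Math. \textbf{5} (1953), 129--173.

\bibitem{Judd} R. Judd, \emph{A dichotomy on Schreier sets}, arXiv:math/9706209.

\bibitem{LPR} G. Lancien, A. Proch\'azka, M. Raja, \emph{Szlenk indices of convex hulls}, arXiv:1504.06997.

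\bibitem{LT1} D. H. Leung, W.-K. Tang, \emph{The Bourgain $\ell^1$-index of mixed Tsirelson space}, arXiv:math/0110154.

\bibitem{LT2} D. H. Leung, W.-K. Tang, \emph{$\ell^1$-spreading models in mixed Tsirelson space}, arXiv:math/0303375.

\bibitem{OTW} E. Odell, N. Tomczak-Jaegermann, R. Wagner, \emph{Proximity to $\ell_1$ and distortion in asymptotic $\ell_1$ spaces}, J. Funct. Anal. \textbf{150} (1997), 101--145.

\bibitem{Ptak} V. Pt\'ak, \emph{A combinatorial lemma on the existence of convex means and its application to weak compactness}, Proc. Sympos. Pure Math. \textbf{7} (1963), 437--450.

\bibitem{Sch} Th. Schlumprecht, \emph{On Zippin's embedding theorem of Banach spaces into Banach spaces with bases}, Adv. Math. \textbf{274} (2015), 833--880.

\end{thebibliography}
\end{document}
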